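\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathtools}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FOne}{\overline{U}}
\newcommand{\FTwo}{\overline{U2}}
\newcommand{\FThree}{U2}
\newcommand{\ftwo}{\overline{u2}}
\newcommand{\fthree}{u2}
\newcommand{\Arg}{\operatorname{Arg}}

\begin{document}
\allowdisplaybreaks

\subjclass[2020]{05A16, 11F37, 11P82, 33D15}
\keywords{unimodal sequences, Appell functions, mixed mock modular forms, telescoping sums, asymptotics}

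\begin{abstract}
Bringmann and Jennings-Shaffer attached three unimodal sequence generating functions to partition ranks and proved that they are essentially mixed mock modular forms. We give a short proof which treats the three functions at once, by writing each as a weighted average of a single telescoping series. The only $q$-series identity assumed is the Jacobi triple product. We also give simpler proofs of their asymptotic formulas and their parity result.
\end{abstract}

\title[Unimodal generating functions as averages]{Unimodal sequence generating functions as averages of a telescoping series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

A finite sequence of positive integers is \emph{unimodal} if it increases weakly to a peak and then decreases weakly, and \emph{strongly unimodal} if it does both strictly. Its \emph{size} is the sum of its terms. If $q$ marks the size and $\zeta$ marks the \emph{rank}, which is the excess of the number of terms following the peak over the number preceding it, then strongly unimodal sequences are generated by
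\[
U(\zeta;q):=\sum_{n\ge1}\left(-\zeta q,-\zeta^{-1}q;q\right)_{n-1}q^n .
\]
Here $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane, $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$, and several arguments before the semicolon indicate a product of such symbols. The modular properties of $U(\zeta;q)$ were studied by Bryson, Ono, Pitman, and Rhoades \cite{BOPR}.

The summands of $U(\zeta;q)$ arise from those of the generating function for Dyson's rank by reversing the sign of the index. Doing the same with three other rank functions, Bringmann and Jennings-Shaffer \cite{BJS} arrived at
\begin{gather*}
\FOne(\zeta;q):=\sum_{n\ge1}\frac{\left(-\zeta q,-\zeta^{-1}q;q\right)_{n-1}q^n}{(-q;q)_n},\qquad
\FTwo(\zeta;q):=\sum_{n\ge1}\frac{\left(-\zeta q^2,-\zeta^{-1}q^2;q^2\right)_{n-1}q^{2n}}{(-q;q)_{2n}},\\
\FThree(\zeta;q):=\sum_{n\ge1}\frac{\left(-\zeta q^2,-\zeta^{-1}q^2;q^2\right)_{n-1}q^{2n}}{\left(-q;q^2\right)_n}.
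\end{gather*}
The coefficients of
\[
\FTwo(1;-q)=:\sum_{n\ge0}\ftwo(n)q^n,\qquad \FThree(1;-q)=:\sum_{n\ge0}\fthree(n)q^n
\]
count restricted unimodal sequences, but we work only with the series.

Recall that a \emph{mixed mock modular form} is a sum of products of modular forms and mock modular forms, with poles allowed at the cusps \cite{BFOR}. We call a function \emph{essentially} mixed mock modular if it is a finite linear combination of such forms (ordinary modular forms included) whose coefficients are rational functions in a fractional power of $q$. This is the sense in which the following theorem is established in \cite{BJS}. It is the first of the three theorems of that paper, all of which we reprove.

\begin{theorem}\label{T:mock}
Let $\zeta=\xi q^\kappa$, where $\xi$ is a root of unity and $\kappa\in\Q$. Then each of $\FOne(\zeta;q)$, $\FTwo(\zeta;q)$, and $\FThree(\zeta;q)$ is essentially a mixed mock modular form.
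\end{theorem}

The second theorem concerns the growth of the coefficients.

\begin{theorem}\label{T:asymp}
As $n\to\infty$,
\[
\ftwo(n)\sim\frac{e^{\pi\sqrt{n/2}}}{8(2n)^{3/4}},\qquad\qquad
\fthree(n)\sim\frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3\,(6n)^{3/4}}.
\]
\end{theorem}

The third describes $\fthree(n)$ modulo $2$.

\begin{theorem}\label{T:parity}
The number $\fthree(n)$ is odd precisely when $8n-1=3^b\ell^2p^c$ for some $b\in\N_0$, $\ell\in\N$, $c\equiv1\pmod4$, and some prime $p\equiv5,23\pmod{24}$ not dividing $\ell$.
\end{theorem}

In \cite{BJS}, Theorem \ref{T:mock} is proved one function at a time. The ingredients are the transformations of Heine and Watson, several identities from Andrews and Berndt's volumes on the lost notebook \cite{AB1,AB2}, a lemma of Garvan, and the Lambert series for three rank functions. Theorem \ref{T:parity} is derived there from a Bailey pair of Lovejoy. An Appell--Lerch expression for $\FThree(\zeta;-q)$ appears earlier in work of Mortenson \cite[equation (4.29)]{Mortenson}. That function was also introduced by Barnett, Folsom, and Wesley \cite{BFW}, who conjectured Theorem \ref{T:parity}, and \cite{BJS} mentions an unpublished proof of this conjecture by Lovejoy.

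Our proof uses none of these identities. If the denominator of the $n$-th summand is replaced by $(-xq,-x^{-1}q;q)_n$, with $q^2$ in place of $q$ for the last two functions, then each series telescopes. The reciprocal of the true denominator is an average of the reciprocals of these, where $x$ runs through a geometric progression and the weights are the terms of a theta series. Averaging the telescoped sum gives Appell functions directly. The starting point of the progression is free, and a suitable choice of it yields Theorem \ref{T:asymp}. As in \cite{BJS}, we quote Zwegers's theorem on Appell functions, Ingham's Tauberian theorem, and the basic arithmetic of $\Q(\sqrt6)$.

Section 2 contains the two telescoping lemmas and the analytic background. Theorem \ref{T:mock} is proved in Section 3, which depends only on Subsection 2.1 and Theorem \ref{T:Zwegers}. Section 4 gives the asymptotics of $\ftwo(n)$, and Section 5 gives the asymptotics and parity of $\fthree(n)$. Section 6 has some closing comments.

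\section{Preliminaries}

\subsection{Combinatorial results}
We write the Jacobi triple product as
\begin{equation}\label{E:JTP}
\Theta(x;q):=\sum_{k\in\Z}x^kq^{\frac{k(k-1)}2}=\left(q,-x,-x^{-1}q;q\right)_\infty .
\end{equation}
For a base $Q$, set
\[
\phi_n(x):=\left(-xQ,-x^{-1}Q;Q\right)_n,\qquad \Delta(\zeta,x):=\zeta+\zeta^{-1}-x-x^{-1}.
\]
Our three functions are instances of
\[
F(\zeta):=\sum_{n\ge1}\frac{\phi_{n-1}(\zeta)Q^n}{(aQ,bQ;Q)_n},
\]
with the parameters in the following table. Throughout, $y\neq\pm1$ is a number with $|y|=1$, and $y_k:=yQ^k$ for $k\in\Z$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
F(\zeta)&Q&(a,b)&w_k&W:=\sum_{k\in\Z}w_k\\\hline
\FOne(\zeta;q)&q&(-1,0)&(-1)^ky^{2k}q^{k^2}&\Theta(-y^2q;q^2)\\
\FTwo(\zeta;-q)&q^2&(q^{-1},-1)&(-1)^ky^kq^{k^2}&\Theta(-yq;q^2)\\
\FThree(\zeta;-q)&q^2&(q^{-1},0)&(1-yq^{2k})y^{2k}q^{2k^2-k}&\Theta(-y;q)
\end{array}
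\]
In the last row, $w_k$ is the sum of the terms of index $2k$ and $2k+1$ in $\Theta(-y;q)$. By \eqref{E:JTP}, $W\ne0$ in every row. Moreover
\begin{equation}\label{E:bound}
|\phi_n(y_k)|\ge\prod_{m\in\Z}\min\left(1,|1+yQ^m|\right)\min\left(1,|1+y^{-1}Q^m|\right)>0
\end{equation}
uniformly in $n$ and $k$. This bound and the Gaussian decay of $w_k$ give the absolute convergence of all sums over $k$ below.

The first lemma is a classical telescoping sum, namely Newton's interpolation series for a simple fraction.

\begin{lemma}\label{L:Newton}
If $\phi_\infty(x)$ and $\Delta(\zeta,x)$ are nonzero, then
\[
\sum_{n\ge1}\frac{\phi_{n-1}(\zeta)Q^n}{\phi_n(x)}=\frac1{\Delta(\zeta,x)}\left(\frac{\phi_\infty(\zeta)}{\phi_\infty(x)}-1\right).
\]
\end{lemma}
\begin{proof}
Since $(1+\zeta s)(1+\zeta^{-1}s)-(1+xs)(1+x^{-1}s)=s\Delta(\zeta,x)$, we have
\[
\frac{\phi_n(\zeta)}{\phi_n(x)}-\frac{\phi_{n-1}(\zeta)}{\phi_{n-1}(x)}=\Delta(\zeta,x)\frac{\phi_{n-1}(\zeta)Q^n}{\phi_n(x)}.
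\]
Now sum over $n\ge1$.
\end{proof}

The second lemma is a limiting case of Bailey's ${}_6\psi_6$ summation, for which telescoping proofs are known \cite{CCG,Chu}. We prove the case we need directly.

\begin{lemma}\label{L:average}
For each row of the table and $n\in\N_0\cup\{\infty\}$, we have
\[
\frac1W\sum_{k\in\Z}\frac{w_k}{\phi_n(y_k)}=\frac1{(aQ,bQ;Q)_n}.
\]
\end{lemma}
\begin{proof}
The weights satisfy
\begin{equation}\label{E:ratio}
\frac{w_{k+1}}{w_k}=\frac{y_{k+1}(1-y_{k+1})(y_k+a)(y_k+b)}{(1-y_k)(1+ay_{k+1})(1+by_{k+1})},
\end{equation}
since in the three rows both sides reduce to $-qy_k^2$, $-qy_k$, and $qy_k^2\frac{1-y_{k+1}}{1-y_k}$, respectively. In other words,
\[
v_k:=\frac{(1+ay_k)(1+by_k)}{y_k(1-y_k)}w_k\qquad\text{satisfies}\qquad v_{k+1}=\frac{(y_k+a)(y_k+b)}{1-y_k}w_k .
\]
For $x\ne0,\pm1$ we have
\begin{multline*}
(1+xs)\left(1+x^{-1}s\right)-(1-as)(1-bs)\\
=s\left(\frac{(1+ax)(1+bx)}{x(1-x)}\cdot\frac{1+xs}{1+x}-\frac{(x+a)(x+b)}{1-x}\cdot\frac{x+s}{1+x}\right),
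\end{multline*}
because both sides have degree at most two in $s$ and agree at $s=0,-x,-x^{-1}$. Take $x=y_k$ and $s=Q^n$ with $n\ge1$, and multiply by $w_k/\phi_n(y_k)$. This gives
\[
\frac{w_k}{\phi_{n-1}(y_k)}-(1-aQ^n)(1-bQ^n)\frac{w_k}{\phi_n(y_k)}
=\frac{Q^nv_k}{\left(-y_k,-y_k^{-1}Q;Q\right)_n}-\frac{Q^nv_{k+1}}{\left(-y_{k+1},-y_{k+1}^{-1}Q;Q\right)_n}.
\]
The right-hand side sums to zero over $k\in\Z$. The claim is trivial for $n=0$, so it follows for finite $n$ by induction, and for $n=\infty$ by \eqref{E:bound} and dominated convergence.
\end{proof}

\subsection{Analytic results}
For $\ell\in\N$, put
\[
L_\ell(x,\varrho;q):=\sum_{k\in\Z}\frac{\varrho^kq^{\frac{\ell k(k+1)}2}}{1-xq^k},
\]
so that $A_\ell(z_1,z_2;\tau):=e^{\pi i\ell z_1}L_\ell(e^{2\pi iz_1},(-1)^\ell e^{2\pi iz_2};q)$ is the Appell function of level $\ell$. Zwegers \cite{Z1,Z2} proved that
\[
\widehat A_\ell(z_1,z_2;\tau):=A_\ell(z_1,z_2;\tau)+\frac i2\sum_{j=0}^{\ell-1}e^{2\pi ijz_1}\vartheta\left(z_2+j\tau+\tfrac{\ell-1}2;\ell\tau\right)R\left(\ell z_1-z_2-j\tau-\tfrac{\ell-1}2;\ell\tau\right)
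\]
transforms as a Jacobi form of weight one whose index is the quadratic form $z_1z_2-\frac\ell2z_1^2$. Here $\vartheta$ is the Jacobi theta function and $R$ is the non-holomorphic function of \cite[Chapter 1]{Z1}. We use the following standard consequence.

\begin{theorem}\label{T:Zwegers}
Let $x$ and $\varrho$ be roots of unity times rational powers of $q$, with $x\notin q^\Z$. Then $L_\ell(x,\varrho;q)$ and $\frac{\partial}{\partial x}L_\ell(x,\varrho;q)$ are essentially mixed mock modular forms.
\end{theorem}

\begin{remark}
The derivative is needed only for $\zeta=\pm1$, and it is covered by the same transformation law. If $z_j\in\lambda_j\tau+\Q$ with $\lambda_j\in\Q$, then $e^{2\pi i(\lambda_2-\ell\lambda_1)z}\widehat A_\ell(z_1+z,z_2;\tau)$ is, up to a power of $q$, of weight one and index $-\frac\ell2$ in $z$ on a congruence subgroup. Its value and first derivative at $z=0$ are therefore modular of weights one and two. Their non-holomorphic parts are sums of theta constants times Eichler integrals of unary theta functions.
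\end{remark}

In asymptotic statements we write $q=e^{-t}$ and let $t\to0$ in an arbitrary fixed sector $|\!\Arg(t)|\le\theta<\frac\pi2$. The modular transformation of the eta function gives
\begin{equation}\label{E:eta}
\left(q^m;q^m\right)_\infty\sim\sqrt{\tfrac{2\pi}{mt}}\,e^{-\frac{\pi^2}{6mt}}\qquad(m\in\N).
\end{equation}
We pass to coefficients with a special case of Ingham's Tauberian theorem.

\begin{theorem}\cite[Theorem 1.1]{BJM}\label{T:Ingham}
Let $B(q)=\sum_{n\ge0}b_nq^n$ converge for $|q|<1$, with $0\le b_0\le b_1\le\dotsb$. If $\lambda,A>0$ and $B(e^{-t})\sim\lambda e^{A/t}$ in every such sector, then
\[
b_n\sim\frac{\lambda A^{1/4}}{2\sqrt\pi\,n^{3/4}}e^{2\sqrt{An}}\qquad\text{as }n\to\infty.
\]
\end{theorem}

We also need that a Gaussian sum is concentrated at its center.

\begin{lemma}\label{L:Gauss}
Let $c>0$, and let $h$ be a rational function all of whose poles in $\C\setminus\{0\}$ lie on the unit circle and differ from $1$. Then
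\[
\sum_{k\in\Z}q^{ck^2}h\left(q^k\right)=h(1)\sqrt{\frac\pi{ct}}+O(1),\qquad
\sum_{k\in\Z}\left|q^{ck^2}h\left(q^k\right)\right|=O\left(|t|^{-\frac12}\right).
\]
\end{lemma}
\begin{proof}
The poles of $h(e^{-u})$ lie on $i\R\setminus\{0\}$. Hence $|h(e^{-u})-h(1)|\le C|u|e^{C|u|}$ for some $C$ whenever $|\!\Arg(u)|\le\theta$ or $|\!\Arg(-u)|\le\theta$. Replacing $h(q^k)$ by $h(1)$ thus changes either sum by at most
\[
C\sum_{k\in\Z}|kt|e^{C|kt|-ck^2|t|\cos\theta}=O(1).
\]
For constant $h$, both claims follow from the theta transformation formula.
\end{proof}

\section{The functions $\FOne(\zeta;q)$, $\FTwo(\zeta;q)$, and $\FThree(\zeta;q)$}

For each row of the table, set $w_k^*:=(1+y_k)y^kQ^{\frac{k(k-1)}2}w_k$ and
\[
S(\zeta):=\sum_{k\in\Z}\frac{w_k}{\Delta(\zeta,y_k)},\qquad S^*(\zeta):=\sum_{k\in\Z}\frac{w_k^*}{\Delta(\zeta,y_k)}.
\]
The following proposition is our main identity.

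\begin{proposition}\label{P:main}
If neither $\zeta$ nor $\zeta^{-1}$ lies in $yQ^\Z$, then
\[
F(\zeta)=\frac{(Q;Q)_\infty\,\phi_\infty(\zeta)}{\Theta(y;Q)}\cdot\frac{S^*(\zeta)}W-\frac{S(\zeta)}W .
\]
\end{proposition}
\begin{proof}
Insert Lemma \ref{L:average} into the definition of $F$, interchange the sums by \eqref{E:bound}, and apply Lemma \ref{L:Newton}. We obtain
\[
F(\zeta)=\frac1W\sum_{k\in\Z}w_k\sum_{n\ge1}\frac{\phi_{n-1}(\zeta)Q^n}{\phi_n(y_k)}
=\frac1W\sum_{k\in\Z}\frac{w_k}{\Delta(\zeta,y_k)}\left(\frac{\phi_\infty(\zeta)}{\phi_\infty(y_k)}-1\right).
\]
By \eqref{E:JTP}, $(1+x)(Q;Q)_\infty\phi_\infty(x)=\Theta(x;Q)$ and $\Theta(y_k;Q)=y^{-k}Q^{-\frac{k(k-1)}2}\Theta(y;Q)$. Thus
\begin{equation}\label{E:star}
\frac{w_k}{\phi_\infty(y_k)}=\frac{(Q;Q)_\infty}{\Theta(y;Q)}\,w_k^*,
\end{equation}
and the claim follows.
\end{proof}

The sums $S$ and $S^*$ are combinations of Appell functions. To display them, let
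\begin{equation}\label{E:D}
D_\ell(\varrho):=
\begin{cases}
\dfrac{L_\ell(\zeta y,\varrho;Q)-L_\ell(\zeta^{-1}y,\varrho;Q)}{\zeta^{-1}-\zeta}&\text{if }\zeta\ne\pm1,\\[2ex]
-y\left[\frac\partial{\partial x}L_\ell(x,\varrho;Q)\right]_{x=\zeta y}&\text{if }\zeta=\pm1.
\end{cases}
\end{equation}

\begin{corollary}\label{C:Appell}
Proposition \ref{P:main} holds with the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
F(\zeta)&S(\zeta)&S^*(\zeta)\\\hline
\FOne(\zeta;q)&D_2(-y^2q^{-1})&D_3(-y^3q^{-2})+yD_3(-y^3q^{-1})\\
\FTwo(\zeta;-q)&D_1(-yq^{-1})&D_2(-y^2q^{-3})+yD_2(-y^2q^{-1})\\
\FThree(\zeta;-q)&D_2(y^2q^{-3})-yD_2(y^2q^{-1})&D_3(y^3q^{-5})-y^2D_3(y^3q^{-1})
\end{array}
\]
\end{corollary}
\begin{proof}
The partial fraction decomposition
\[
\frac1{\Delta(\zeta,x)}=\frac1{\zeta^{-1}-\zeta}\left(\frac1{1-\zeta x}-\frac1{1-\zeta^{-1}x}\right),
\]
together with $\frac1{\Delta(\pm1,x)}=\frac{-x}{(1\mp x)^2}$, shows that $D_\ell(\varrho)=\sum_{k\in\Z}\varrho^kQ^{\ell k(k+1)/2}/\Delta(\zeta,y_k)$. The entries are then read off from $w_k$ and $w_k^*$.
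\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mock}]
The shift $\tau\mapsto\tau+\frac12$ preserves the class of essentially mixed mock modular forms and only changes the root of unity $\xi$. It therefore suffices to treat $F(\xi q^\kappa)$ in each row.

Choose a root of unity $y\notin\{\pm1,\xi^{\pm1}\}$. Then $\zeta^{\pm1}y\notin Q^\Z$, so Proposition \ref{P:main} applies, and Theorem \ref{T:Zwegers} applies to every term of Corollary \ref{C:Appell}. Up to powers of $q$, the functions $(Q;Q)_\infty$, $\Theta(y;Q)$, and $W$ are modular forms without zeros in the upper half-plane. Finally, $\phi_\infty(\zeta)$ equals $\frac{\Theta(\zeta;Q)}{(1+\zeta)(Q;Q)_\infty}$ if $\zeta\ne-1$ and $(Q;Q)_\infty^2$ if $\zeta=-1$. In both cases it is a modular form times a rational function in a fractional power of $q$.
\end{proof}

\section{The function $\FTwo(\zeta;q)$}

For the asymptotics we rewrite Proposition \ref{P:main}. Put $W^*:=\sum_{k\in\Z}w_k^*$. Summing \eqref{E:star} over $k$ and using Lemma \ref{L:average} with $n=\infty$ gives
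\begin{equation}\label{E:two}
F(1)=\frac{(-Q;Q)_\infty^2}{(aQ,bQ;Q)_\infty}\cdot\frac{S^*(1)}{W^*}-\frac{S(1)}W .
\end{equation}
We choose $y$ so that $w_k^*$ does not oscillate. Note that for $Q=q^2$, the quantity $\frac1{\Delta(1,y_k)}=\frac{-yq^{2k}}{(1-yq^{2k})^2}$ is a rational function of $q^k$ of the kind allowed in Lemma \ref{L:Gauss}.

\begin{proof}[Proof of Theorem \ref{T:asymp} for $\ftwo(n)$]
Take $y=i$ in the second row. Then $w_k^*=q^{2k^2-k}(1+iq^{2k})$, so Lemma \ref{L:Gauss} gives
\[
\frac{S^*(1)}{W^*}\to\frac1{\Delta(1,i)}=\frac12,\qquad S(1)=O\left(|t|^{-\frac12}\right).
\]
By \eqref{E:JTP} and \eqref{E:eta},
\[
\frac{(-q^2;q^2)_\infty^2}{(q,-q^2;q^2)_\infty}=\frac{(q^4;q^4)_\infty}{(q;q)_\infty}\sim\frac12e^{\frac{\pi^2}{8t}},\qquad
W=\frac{(q^4;q^4)_\infty^2}{(q^8;q^8)_\infty}\sim\sqrt{\frac\pi t}\,e^{-\frac{\pi^2}{16t}}.
\]
The last term of \eqref{E:two} is thus negligible, and $\FTwo(1;-q)\sim\frac14e^{\pi^2/(8t)}$.

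The $n$-th summand of $\FTwo(1;-q)$ is
\[
\frac{(-q^2;q^2)_{n-1}\,q^{2n}}{(q;q^2)_n\,(1+q^{2n})}.
\]
For $n\ge4$, the product $(q;q^2)_n$ contains the distinct factors $1-q$, $1-q^3$, and $1-q^{2n-3}$. Following \cite[Lemma 4.3]{BJS}, we group the last two with $1+q^{2n}$ and note that
\[
\frac1{(1-q^3)(1-q^{2n-3})(1+q^{2n})}=\left(\frac1{1-q^3}+\frac{q^{2n-3}}{1-q^{2n-3}}\right)\frac1{1-q^{4n}}
\]
has non-negative coefficients. Because of the factor $\frac1{1-q}$, the sum $B(q)$ of the summands with $n\ge4$ has non-negative, weakly increasing coefficients.

The first three summands may simply be discarded. They are rational functions with poles only at roots of unity, so they are $O(|t|^{-3})$ and their coefficients grow at most polynomially. Theorem \ref{T:Ingham}, applied to $B$ with $\lambda=\frac14$ and $A=\frac{\pi^2}8$, now gives the result.
\end{proof}

\section{The function $\FThree(\zeta;q)$}

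In this section $Q=q^2$ and $F(\zeta)=\FThree(\zeta;-q)=\sum_{n\ge1}T_n(\zeta)$, where
\[
T_n(\zeta):=\frac{\phi_{n-1}(\zeta)Q^n}{(q;Q)_n}.
\]

\begin{proof}[Proof of Theorem \ref{T:asymp} for $\fthree(n)$]
Take $y=\omega:=e^{2\pi i/3}$ in the third row. Then $w_k^*=q^{3k^2-2k}(1-\omega^2q^{4k})$, so Lemma \ref{L:Gauss} gives $\frac{S^*(1)}{W^*}\to\frac1{\Delta(1,\omega)}=\frac13$ and $S(1)=O(|t|^{-1/2})$. Since $W=(1-\omega)(q^3;q^3)_\infty$, \eqref{E:eta} shows that $\frac{S(1)}W=O(|e^{\pi^2/(18t)}|)$, whereas
\[
\frac{(-q^2;q^2)_\infty^2}{(q;q^2)_\infty}=\frac{(q^4;q^4)_\infty^2}{(q;q)_\infty(q^2;q^2)_\infty}\sim\frac1{2\sqrt2}e^{\frac{\pi^2}{6t}}.
\]
Hence $F(1)\sim\frac1{6\sqrt2}e^{\pi^2/(6t)}$ by \eqref{E:two}. Each $(1-q)T_n(1)$ has non-negative coefficients, so Theorem \ref{T:Ingham} applies with $\lambda=\frac1{6\sqrt2}$ and $A=\frac{\pi^2}6$.
\end{proof}

For the parity we use $F(1)\equiv F(-1)\pmod2$, and we recover $F(-1)$ from the points at which the series terminates.

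\begin{lemma}\label{L:finite}
For $m\in\N_0$, we have
\[
\left(Q^{-m}-1\right)F\left(-Q^m\right)=\sum_{0\le r<2m}q^{m(2m-1)-\frac{r(r+1)}2}.
\]
\end{lemma}
\begin{proof}
Let $d_n:=(-\zeta Q,-\zeta^{-1};Q)_n/(q;Q)_n$. For $n\ge1$,
\[
\left(1+\zeta^{-1}Q^{-1}\right)T_n(\zeta Q)-q\zeta^2\left(1+\zeta^{-1}\right)T_n(\zeta)=(1-q\zeta)(d_n-d_{n-1}),
\]
since both sides equal
\[
\frac{(-\zeta Q,-\zeta^{-1};Q)_{n-1}Q^{n-1}}{(q;Q)_n}\left(\zeta^{-1}-q^3\zeta^2+(1-q\zeta)Q^n\right).
\]
If $\zeta=-Q^m$, then $d_n=0$ for $n>m$. Summing over $n$ shows that the left-hand side $g_m$ of the lemma satisfies
\[
g_0=0,\qquad g_{m+1}=q^{4m+1}g_m+q^{2m+1}+1.
\]
The right-hand side obeys the same recursion, the last two terms corresponding to $r=2m$ and $r=2m+1$.
\end{proof}

The next identity is equivalent to the one obtained from a Bailey pair in the proof of \cite[Proposition 5.3]{BJS}.

\begin{proposition}\label{P:Hecke}
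We have
\[
F(-1)=\sum_{m\ge1}(-1)^{m-1}\frac{1+q^{2m}}{1-q^{2m}}\sum_{0\le r<2m}q^{3m^2-\frac{r(r+1)}2}.
\]
\end{proposition}
\begin{proof}
By \eqref{E:JTP}, $\Theta(-Q^j;Q)=0$ for all $j\in\Z$. Thus $\sum_{m\in\Z}(-1)^mQ^{m(m-1)/2}f(-Q^m)=0$ for every Laurent polynomial $f$. Taking $f=T_n$ and using $T_n(\zeta)=T_n(\zeta^{-1})$, we find that
\[
T_n(-1)=\sum_{m\ge1}(-1)^{m-1}\left(1+Q^m\right)Q^{\frac{m(m-1)}2}T_n\left(-Q^m\right).
\]
The $m$-th term vanishes if $n>m$. If $n\le m$, it is a power series in $q$ divisible by $Q^{n+(m-n)(m-n+1)/2}$, and hence by $Q^m$. We may therefore sum over $n$, interchange the two sums, and insert Lemma \ref{L:finite}.
\end{proof}

The rest is a count of ideals, as in \cite{BJS}, where it is based on \cite{ADH,Lovejoy}. Recall that $\Z[\sqrt6]$ is a principal ideal domain with units $\pm\varepsilon^j$, where $\varepsilon:=5+2\sqrt6$. The number $I(M)$ of its ideals of norm $M$ is multiplicative in $M$. We have $I(3^e)=1$, and $I(p^e)=e+1$ for the split primes $p\equiv\pm1,\pm5\pmod{24}$. For the other primes $p>3$, $I(p^e)$ is $1$ if $e$ is even and $0$ if $e$ is odd.

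\begin{proof}[Proof of Theorem \ref{T:parity}]
Since $\fthree(0)=0$, we may assume that $n\ge1$. Let $M:=8n-1$. Reduce Proposition \ref{P:Hecke} modulo $2$ and put $x=2r+1$ and $v=2m$. We see that $\fthree(n)$ has the same parity as the number of solutions of
\begin{equation}\label{E:norm}
x^2-6v^2=-M
\end{equation}
with $0<x<2v$, $x$ odd, and $v$ even. The last two conditions follow from \eqref{E:norm} modulo $8$. By the symmetry $x\mapsto-x$, this number is half the number of solutions with $-2v<x\le2v$.

For a solution of \eqref{E:norm}, write $\alpha:=x+v\sqrt6$ and $\alpha':=x-v\sqrt6$. As $\frac{\sqrt6+2}{\sqrt6-2}=\varepsilon$, the condition $-2v<x\le2v$ says that $\alpha>0$ and $\varepsilon^{-1}<|\alpha/\alpha'|\le\varepsilon$. Multiplying $\alpha$ by $\varepsilon$ multiplies $|\alpha/\alpha'|$ by $\varepsilon^2$, so this condition selects exactly one element from each class of associates. No element has norm $+M$, because $x^2-6v^2\not\equiv7\pmod8$. Therefore
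\[
\fthree(n)\equiv\tfrac12I(M)\pmod2 .
\]

Now $I(M)\equiv2\pmod4$ if and only if exactly one prime $p\ne3$ divides $M$ to an odd power $c$, this prime splits, and $c\equiv1\pmod4$. That is, $M=3^b\ell^2p^c$ with $p$ split, $p\nmid\ell$, and $c\equiv1\pmod 4$. For such $M$ we have $3^bp\equiv7\pmod8$, so $p\equiv5,7\pmod8$. The split primes in these classes are exactly those with $p\equiv5,23\pmod{24}$.
\end{proof}

\section{Concluding remarks}

The first two rows of Proposition \ref{P:main} remain valid in the limit $y\to1$. For the first row this gives
\[
\FOne(\zeta;q)=\frac{(-q;q)_\infty}{(q;q)_\infty}\sum_{k\in\Z}\frac{(-1)^kq^{k^2+k}}{(1-\zeta q^k)(1-\zeta^{-1}q^k)}
-\frac{\left(-\zeta q,-\zeta^{-1}q;q\right)_\infty}{(q^2;q^2)_\infty}\sum_{k\in\Z}\frac{(-1)^kq^{\frac{k(3k+1)}2}}{(1-\zeta q^k)(1-\zeta^{-1}q^k)},
\]
which is \cite[Lemma 3.1]{BJS} with the two rank functions written as Lambert series.

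Relation \eqref{E:ratio} defines weights for general $a$ and $b$. The three functions are mixed mock modular because, for their parameters, the factors involving $a$ and $b$ cancel and the weights become terms of a theta series. The same cancellation occurs for $a=b=0$ and $Q=q$, which corresponds to $U(\zeta;q)$ and gives $w_k=(1-yq^k)y^{3k}q^{k(3k-1)/2}$. We have not addressed the question, raised in \cite{BJS}, of whether the coefficients of $\FOne(\zeta;q)$ are non-negative.

\end{document}
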